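\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cS}{\langle c(\mathfrak{s}),[\Sigma]\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\setlength\parskip{0.5em plus 0.1em minus 0.2em}

\title[A sharp adjunction inequality for Real surfaces]{A sharp adjunction inequality for Real embedded surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baraglia used Real Seiberg--Witten theory to prove two lower bounds for the genus $g$ of a Real surface in a $4$-manifold with involution. We strengthen both by a new term, which counts the fixed circles of the surface along which the spinor bundle is twisted. For arbitrary self-intersection we also remove the assumption that the surface contains a fixed point and, when $b_1=0$ and $g>0$, replace his bound $2g$ by the sharp bound $2g-2$. No simple type hypothesis is needed. The inequalities follow from a relation between Real Bauer--Furuta invariants. As an application we determine the Real minimal genus of many classes of negative square in connected sums.
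\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed, connected, oriented, smooth $4$-manifold with a {\em Real structure} $\sigma$, that is, a smooth involution preserving the orientation. By a {\em Real surface} we mean a closed, connected, oriented, embedded surface $\Sigma\subset X$ which is $\sigma$-invariant and on which $\sigma$ reverses orientation. The model example is the set of complex points of a real curve in a real algebraic surface.

Baraglia \cite{bar} posed the problem of finding the least genus of a Real surface in a given homology class and studied it using the Real Seiberg--Witten invariants \cite{tw,bar2}. These assign to a Real spin$^c$-structure $\s$ a mod $2$ invariant $SW_R(X,\s)$ and, under an orientability hypothesis, an integer invariant $SW_{R,\Z}(X,\s)$. As in \cite{bar}, {\em we assume throughout that $b_+(X)^{-\sigma}>1$}, where the superscript refers to the $-1$-eigenspace of $\sigma$. Let $\Sigma$ be a Real surface of genus $g$. If either invariant is non-zero, $g>0$ and $[\Sigma]^2\ge0$, then \cite[Theorem 1.3]{bar} gives
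\begin{equation}\label{eq:old1}
2g-2\ge|\cS|+[\Sigma]^2 .
\end{equation}
The case of a free involution is due to Nakamura \cite{nak}. If the integer invariant is non-zero and $\sigma$ has a fixed point on $\Sigma$, then for any self-intersection \cite[Theorem 1.4]{bar} gives
\begin{equation}\label{eq:old2}
2g\ge|\cS|+[\Sigma]^2 .
\end{equation}

The bound \eqref{eq:old2} falls short of the adjunction formula for a complex curve. Moreover neither bound involves the circles of $\Sigma$ fixed by $\sigma$. Our results address both points.

The oriented tangent planes of $\Sigma$ single out a line subbundle $E\subset S^+|_\Sigma$ of the positive spinor bundle. Over a fixed circle $C\subset\Sigma$, the bundle $E$ is the complexification of a real line bundle. We call $C$ {\em twisted} if this real line bundle is non-trivial. Let $k$ be the number of twisted circles, and $k_0\le k$ the number of them which are two-sided in the fixed surface $X^\sigma$. A circle bounding a disc in $X^\sigma$ is twisted exactly when the framing it receives from $\Sigma$ is even (Lemma \ref{lem:oval}). Our first result improves \eqref{eq:old1}.

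\begin{theorem}\label{thm:A}
Suppose that $SW_R(X,\s)\neq0$, or that $SW_{R,\Z}(X,\s)$ is defined and non-zero. Let $\Sigma$ be a Real surface of genus $g\ge0$ with $[\Sigma]$ non-torsion and $[\Sigma]^2\ge0$. Then
\[
2g-2\ge|\cS|+[\Sigma]^2+2k_0 .
\]
\end{theorem}

The second result improves \eqref{eq:old2} and gives a version for the mod $2$ invariant. Let $\rho$ be the rank of the restriction map $H^1(X;\R)^{-\sigma}\to H^1(\Sigma;\R)$.

\begin{theorem}\label{thm:B}
Let $\Sigma$ be any Real surface, of genus $g$.
\begin{itemize}
\item[(1)] If $SW_{R,\Z}(X,\s)$ is defined and non-zero, then
\[
[\Sigma]^2-\cS\le\max\{2g-2-2k,\;2\rho\}.
\]
In particular, if also $b_1(X)^{-\sigma}=0$ and $g>0$, then
\[
2g-2\ge|\cS|+[\Sigma]^2 .
\]
\item[(2)] If $b_1(X)^{-\sigma}=0$ and $SW_R(X,\s)\neq0$, then
\[
[\Sigma]^2-\cS\le\max\{2g-2-2k,\;2^{v+1}-2\},
\]
where $2^v$ is the largest power of $2$ dividing $b_+(X)^{-\sigma}-1$.
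\end{itemize}
\end{theorem}

The theorem applies to both orientations of $\Sigma$. Since $\rho\le g$, part (1) implies \eqref{eq:old2}, and it does so even if $\sigma$ is free on $\Sigma$. Equality occurs in both theorems for every number of twisted circles (Example \ref{ex:sharp}). We do not know whether the terms $2\rho$ and $2^{v+1}-2$ are optimal when they are positive.

In ordinary Seiberg--Witten theory, the bound $2g-2$ for negative self-intersection was proved by Ozsv\'ath--Szab\'o \cite{os} for manifolds of simple type. Kato--Nakamura--Yasui \cite{kny} showed that in certain cases mod $2$ simple type is automatic, and part (2) uses the same kind of idea. The analogue of \eqref{eq:old2} for the ordinary Bauer--Furuta invariant, again with $2g$, is due to Iida--Konno--Taniguchi \cite{ikt}.

Both theorems follow from a relation between the Real Bauer--Furuta invariants of $\s$ and of a Real spin$^c$-structure $\s-\Sigma$ with Chern class $c(\s)-2[\Sigma]$.

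\begin{theorem}\label{thm:C}
Let $\Sigma$ be a Real surface with $[\Sigma]^2-\cS>2g-2-2k$. Then $r=([\Sigma]^2-\cS)/2$ is non-negative and
\[
BF_R(X,\s)=BF_R(X,\s-\Sigma)\wedge\iota_V .
\]
Here $V$ is the rank $r$ real vector bundle on the Real Jacobian of $X$ defined in Section \ref{sec:bf}, and $\iota_V:S^0\to S^V$ is the fibrewise inclusion.
\end{theorem}

This is modelled on the relations between Seiberg--Witten invariants found by Fintushel--Stern \cite{fs} for spheres and by Ozsv\'ath--Szab\'o \cite{os,os2} in higher genus. For spheres, see \cite{kkny} for a version for the ordinary Bauer--Furuta invariant. The relation of Ozsv\'ath--Szab\'o requires $\deg E<0$, whereas ours requires only $\deg E<k$. The gain comes from the fact that a Real section of $E$ has a zero on every twisted circle.

From \cite{os,os2} we take the reduction to negative self-intersection by blowing up, and from \cite{wit,moy} the holomorphic description of solutions near $\Sigma$. We then join the two monopole maps by an explicit homotopy on $X$, in the spirit of Bauer's rotation argument \cite{bau}.

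As an application, Real symplectic surfaces of any self-intersection remain genus minimising after connected sums. Here $\deg_R$ is the degree invariant of Miyazawa \cite{mi}.

\begin{theorem}\label{thm:D}
Let $M$ be a closed symplectic $4$-manifold with $b_1(M)=0$ and $b_+(M)=3\pmod4$, with a non-free anti-symplectic involution. Let $M'$ be a closed $4$-manifold with a non-free Real structure, with $b_1(M')^{-\sigma}=0$ and with $\deg_R(M',\s')\neq0$ for some $\s'$. If $\Sigma\subset M$ is a Real symplectic surface of genus $g\ge2$, then the least genus of a Real surface representing $[\Sigma]$ in the equivariant connected sum $M\#M'$ is $g$.
\end{theorem}

In Example \ref{ex:neg} such classes are represented by smoothly embedded spheres.

\subsection{Structure of the paper}
Section \ref{sec:tw} introduces twisted circles and Section \ref{sec:bf} collects what we need about the Real Bauer--Furuta invariant. Section \ref{sec:near} studies the Seiberg--Witten equations on a long tubular neighbourhood of $\Sigma$. Theorem \ref{thm:C} is proved in Section \ref{sec:rel}, and Theorems \ref{thm:A} and \ref{thm:B} in Section \ref{sec:adj}. Section \ref{sec:ex} contains the proof of Theorem \ref{thm:D} and the examples.

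\section{Real surfaces and twisted circles}\label{sec:tw}

A {\em Real} vector bundle is a complex vector bundle with an antilinear involution covering $\sigma$. A Real spin$^c$-structure $\s$ is one whose spinor bundles $S^\pm$ are Real, compatibly with the metric and Clifford multiplication. Its existence forces $X^\sigma$ to be a surface, possibly empty \cite[\S3]{bar}. A section is {\em Real} if it is invariant under the involution. An imaginary form $a$ is {\em Real} if $\sigma^*a=-a$.

Let $\Sigma$ be a Real surface with normal bundle $N$. An invariant metric makes $T\Sigma$ and $N$ into Real line bundles. Comparing $\s$ with the canonical spin$^c$-structure of $T\Sigma\oplus N$ gives a splitting into Real line bundles
\begin{equation}\label{eq:split}
S^+|_\Sigma=E\oplus(E\otimes T\Sigma\otimes N).
\end{equation}
Here $E$ is the $+1$-eigenbundle of Clifford multiplication by $iw_1w_2$, for $w_1,w_2$ an oriented orthonormal frame of $T\Sigma$. Put $e=\deg E$. Taking degrees in \eqref{eq:split} gives
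\begin{equation}\label{eq:e}
[\Sigma]^2-\cS=2g-2-2e .
\end{equation}
So the hypothesis of Theorem \ref{thm:C} is that $e<k$, and $r=g-1-e$.

There is a Real line bundle $\mathcal L$ on $X$ with a Real section $s$ vanishing transversally along $\Sigma$. It is obtained by extending the pullback of $N$ from a tubular neighbourhood by means of the tautological section \cite[Proposition 2.2]{bar}. We write $\s-j\Sigma=\s\otimes\mathcal L^{-j}$. Passing from $\s$ to $\s-j\Sigma$ replaces $E$ by $E\otimes N^{-j}$.

\begin{definition}
A fixed circle $C\subset\Sigma$ is {\em twisted} if the real part of $E|_C$ is non-orientable. We write $k=k(\Sigma)$ for the number of twisted circles, $k_0$ for the number of twisted circles which are two-sided in $X^\sigma$, and $k_1$ for the number of all fixed circles of $\Sigma$ which are one-sided in $X^\sigma$.
\end{definition}

\begin{lemma}\label{lem:sides}
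The number $k_0$ is unchanged by reversing the orientation of $\Sigma$ and by replacing $\s$ with $\s-j\Sigma$. Moreover $k(\Sigma)+k(-\Sigma)=2k_0+k_1$.
\end{lemma}
\begin{proof}
Reversing the orientation exchanges the summands in \eqref{eq:split}. The real part of $T\Sigma|_C$ is $TC$, which is trivial. The real part of $N|_C$ is the normal bundle of $C$ in $X^\sigma$. So neither operation affects whether a two-sided circle is twisted, and a one-sided circle is twisted for exactly one orientation.
\end{proof}

Suppose that $C$ bounds a disc $\Delta\subset X^\sigma$. The normal vector to $C$ in $\Sigma$ is normal to $X^\sigma$. Its winding number, in a trivialisation over $\Delta$ of the normal bundle of $X^\sigma$, will be called the {\em framing} of $C$.

\begin{lemma}\label{lem:oval}
Such a circle is twisted if and only if its framing is even.
\end{lemma}
\begin{proof}
Take an oriented orthonormal frame $v_1,\dots,v_4$ of $TX|_\Delta$ with $v_1,v_2$ tangent to $\Delta$. On $S^+|_\Delta$ the operators $A=iv_1v_3=-iv_2v_4$ and $B=iv_1v_4=iv_2v_3$ are anticommuting self-adjoint involutions which preserve the real part. So the real part has a frame over $\Delta$ in which $A=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Along $C$ take $w_1=\cos\vartheta_1\,v_1+\sin\vartheta_1\,v_2$ and $w_2=\cos\vartheta_2\,v_3+\sin\vartheta_2\,v_4$. Then
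\[
iw_1w_2=\cos(\vartheta_1+\vartheta_2)A+\sin(\vartheta_1+\vartheta_2)B,
\]
whose $+1$-eigenline has angle $(\vartheta_1+\vartheta_2)/2$. Around $C$, the angle $\vartheta_1$ changes by $\pm2\pi$ and $\vartheta_2$ by $2\pi$ times the framing.
\end{proof}

A holomorphic structure on $E$ is {\em Real} if the involution is antiholomorphic. The next observation is classical in the theory of real curves; see \cite{gh}.

\begin{lemma}\label{lem:nosec}
If $e<k$, then $H^0(\Sigma,E)=0$ for every Real holomorphic structure on $E$. Hence $\dim H^1(\Sigma,E)=g-1-e\ge0$.
\end{lemma}
\begin{proof}
The space $H^0(\Sigma,E)$ is spanned by Real sections. A Real section vanishes somewhere on each twisted circle, while a non-zero holomorphic section has exactly $e$ zeros, counted with multiplicity. The last statement is Riemann--Roch.
\end{proof}

\section{Real Bauer--Furuta invariants}\label{sec:bf}

Fix an invariant metric and a Real spin$^c$-connection $A_0$. We allow a Dirac operator of the form $D=D_{A_0}+\Theta$, where $\Theta:S^+\to S^-$ is a smooth complex linear bundle map commuting with the involutions. For an imaginary $1$-form $a$ put $D_a\psi=D\psi+a\cdot\psi$. Let $q(\psi)$ be the imaginary self-dual form acting on $S^+$ as $(\psi\psi^*)_0$. We use the Seiberg--Witten equations in the form
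\begin{equation}\label{eq:sw}
d^+a=q(\psi),\qquad D_a\psi=0 .
\end{equation}

\begin{lemma}\label{lem:bound}
Let $(a,\psi)$ solve \eqref{eq:sw} on an open set, and let $0\le\chi\le1$ have compact support in this set. Then $\chi|\psi|\le C$, where $C$ depends only on bounds for the scalar curvature, the curvature of $A_0$, $\|\Theta\|_{C^1}$ and $\|\chi\|_{C^2}$.
\end{lemma}
\begin{proof}
Let $A=A_0+a$. Then $|D_A^*D_A\psi|=|D_A^*(\Theta\psi)|\le C(|\psi|+|\nabla_A\psi|)$. The Weitzenb\"ock formula therefore shows that $y=|\psi|^2$ satisfies $d^*dy\le Cy-y^2$, the first order term being absorbed by $|\nabla_A\psi|^2$. At a positive maximum of $\chi^2y$ we have $\chi\,dy=-2y\,d\chi$, so
\[
0\le d^*d(\chi^2y)=\chi^2d^*dy+y\,d^*d(\chi^2)+8y|d\chi|^2\le C'y-\chi^2y^2 .
\]
Thus $\chi^2y\le C'$.
\end{proof}

The group of harmonic Real gauge transformations splits as $\{\pm1\}\times\mathcal H$ with $\mathcal H\cong H^1(X;\Z)^{-\sigma}$ \cite[\S2]{bar2}. Fix a splitting. The {\em Real Jacobian} is the torus $J=H^1(X;i\R)^{-\sigma}/\mathcal H$. The {\em monopole map}
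\[
f(a,\psi)=(d^+a-q(\psi),\,D_a\psi)
\]
is defined on Real pairs of class $L^2_5$ with $d^*a=0$, and has values in $L^2_4$. After dividing by $\mathcal H$ it is a $\Z_2$-equivariant map of Hilbert bundles over $J$, where $\Z_2$ acts by $\pm1$ on spinors.

We use the construction of \cite{bf} in its local form. Let $F=l+c$ be an equivariant map of Hilbert bundles over $J$, with $l$ fibrewise linear Fredholm and $c$ compact. Let $Z$ be an invariant, compact, open subset of $F^{-1}(0)$. Choose a bounded invariant open neighbourhood $O$ of $Z$ whose closure contains no other zeros. Since $F$ is proper on closed bounded sets, $\|F\|\ge2\delta>0$ on $\partial O$. For a large finite rank subbundle $W$ of the target, $l+\mathrm{pr}_Wc:l^{-1}W\to W$ has norm at least $\delta$ on $\partial O$. Collapsing the complements of $O$ and of the $\delta$-ball gives a fibrewise map $S^{l^{-1}W}\to S^W$.

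As with the Leray--Schauder degree, the stable class $[F,Z]$ of this map is independent of the choices and is multiplicative under products. It is constant in a homotopy $(F_\theta,Z_\theta)$ such that $\bigcup_\theta\{\theta\}\times Z_\theta$ is compact and open in the zero set. All our maps and homotopies restrict to $a\mapsto d^+a$ on the $\Z_2$-fixed set, and equivariant stable classes are understood relative to the fixed set.

The {\em Real Bauer--Furuta invariant} is $BF_R(X,\s)=[f,f^{-1}(0)]$. By Lemma \ref{lem:bound} and elliptic regularity, the zero set stays compact as $\Theta$ is scaled to $0$. So this is the invariant of \cite[\S4]{bar2}. The index of $D$ on Real spinors is $d(\s)=(c(\s)^2-\mathrm{sign}(X))/8$, so by \eqref{eq:e}
\begin{equation}\label{eq:index}
d(\s-\Sigma)-d(\s)=g-1-e .
\end{equation}
Write $b=b_+(X)^{-\sigma}$. We use the following known facts.

\begin{itemize}
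\item[(F1)] Take a representative of $BF_R(X,\s)$ and a small $\Z_2$-fixed vector $\mu$ not in the image of $d^+$. After an equivariant perturbation, the preimage of $\mu$ is a closed manifold with free $\Z_2$-action. Let $\mathcal M$ be the quotient and $x\in H^1(\mathcal M;\Z_2)$ the class of the double cover. The mod $2$ invariants $SW_{R,j}(X,\s)\in H^*(J;\Z_2)$ are the pushforwards of the $x^j$ \cite[\S\S3,4]{bar2}. By $SW_R(X,\s)\ne0$ we mean that one of these is non-zero. If $J$ is a point, the only one is $SW_R=SW_{R,d(\s)-b}$, which is zero if $d(\s)<b$.

\item[(F2)] If $J$ is a point, then $\binom{b-1+2j}{j}SW_R(X,\s)=0$ for $1\le j\le d(\s)-b$ \cite[Theorem 1.5]{bar2}.

\item[(F3)] If the index bundle of the Dirac operator on Real spinors is orientable, then pulling back the Thom class defines $\deg_R(X,\s)\in H^{b-d(\s)}(J;\Z)$ up to sign \cite{mi,bar2}. It depends only on the non-equivariant class of $BF_R(X,\s)$. It is twice the integer invariant when the latter is defined, and it is multiplicative under equivariant connected sums \cite[Proposition 1.9, Theorem 1.11]{bar2}.

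\item[(F4)] Blow up $X$ at two points exchanged by $\sigma$, and extend $\s$ to a Real spin$^c$-structure with $c^2=-1$ on each $\overline{\mathbb{CP}^2}$. Then $BF_R$ is unchanged. Indeed it is smashed with the ordinary Bauer--Furuta invariant of $\overline{\mathbb{CP}^2}$ \cite[proof of Proposition 3.1]{bar}, which is the identity \cite[\S4]{bau}.
\end{itemize}

Finally, suppose that $e<k$ and fix a Real holomorphic structure $\bar\partial$ on $E$. For a harmonic Real $1$-form $h$ on $X$, let $V_h$ be the real part of $H^1(\Sigma,E)$ for the holomorphic structure $\bar\partial+(h|_\Sigma)^{0,1}$. By Lemma \ref{lem:nosec} these spaces form a vector bundle of rank $r=g-1-e$. Gauge transformations act on it, so it descends to a bundle $V\to J$ on which $\Z_2$ acts by $\pm1$. This is the bundle in Theorem \ref{thm:C}.

\section{The Seiberg--Witten equations near a Real surface}\label{sec:near}

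In this section we assume that $e<k$ and $[\Sigma]^2=-n<0$, and we put $\s'=\s-\Sigma$. Norms are $L^2$-norms unless otherwise indicated.

Give $\Sigma$ an invariant metric $g_\Sigma$ of area $2\pi n$, with area form $\omega_\Sigma$. Let $Y$ be the unit circle bundle of $\pi:N\to\Sigma$. By averaging, $Y$ has a Real connection $i\eta$ with $d\eta=\pi^*\omega_\Sigma$. This makes $N$ a complex surface with an antiholomorphic involution. Let $t=\log|z|$ for $z\in N$, so that $dt+i\eta$ has type $(1,0)$. Write $N(R)=\{t\le R\}$ and let $Y_t$ denote the level sets of $t$.

Choose a smooth function $u(t)\in(0,1]$ equal to $e^t$ for $t\le-1$ and to $1$ for $t\ge0$. Then
\[
g_\Sigma+u^2(dt^2+\eta^2),\qquad\omega=\omega_\Sigma+u^2dt\wedge\eta
\]
are a smooth Hermitian metric on $N$, with cylindrical end $[0,\infty)\times Y$, and its fundamental form. The metric is conformally K\"ahler:
\begin{equation}\label{eq:kahler}
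d(\varphi\omega)=0,\qquad\text{where }\varphi(t)=\exp\int_{-\infty}^tu^2 .
\end{equation}

Let $G$ be a Hermitian holomorphic line bundle on $\Sigma$. A norm on $\pi^*G$ has {\em rate} $\lambda$ if it is the pulled back norm times a positive function of $t$ which is constant for $t\le-1$ and equals $e^{\lambda t}$ for $t\ge0$. Give $\mathcal L=\pi^*N$ the norm of rate $-1$ for which $|s|=u$. Give $\mathcal E=\pi^*E$ a norm of rate $-1/2$, and put $\mathcal E'=\mathcal E\otimes\mathcal L^{-1}$. The canonical bundle $K=\pi^*K_\Sigma\otimes\mathcal L^{-1}$ has rate $1$. Thus
\begin{equation}\label{eq:rates}
\mathcal E,\quad\mathcal E',\quad K\otimes\mathcal E^{-1},\quad K\otimes\mathcal E'^{-1}
\qquad\text{have rates}\qquad-\tfrac12,\quad\tfrac12,\quad\tfrac32,\quad\tfrac12 .
\end{equation}
Over $N$ the spinor bundles of $\s,\s'$ are $S=\Lambda^{0,*}\otimes\mathcal E$ and $S'=\Lambda^{0,*}\otimes\mathcal E'$. We take $D,D'$ to be the operators $\sqrt2(\bar\partial+\bar\partial^*)$. They are of the type allowed in Section \ref{sec:bf} and are translation invariant on the end. There $s:S'\to S$ is a holomorphic isometry, so it identifies $D'$ with $D$.

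Identify $N(1)$ equivariantly with a tubular neighbourhood of $\Sigma$ and extend the metric and $D$ over $X$. Set $|s|=1$ and $D'=s^{-1}Ds$ outside $N(0)$. Lengthening the neck gives Riemannian manifolds $X_T=N(T)\cup X_0$, with $X_0$ fixed. Constants denoted $C$ are independent of $T$.

Let $\mathbf D_a=D_a\oplus D'_a\oplus D'^*_a$, acting on $\mathbf S=S^+\oplus S'^+\oplus S'^-$.

\begin{lemma}\label{lem:flat}
There is a constant $C_1$ such that $\|\Psi\|\le C_1\|\mathbf D_{\pi^*h}\Psi\|$ for every closed Real $1$-form $h$ on $\Sigma$ and every compactly supported section $\Psi$ of $\mathbf S$ over $N$.
\end{lemma}
\begin{proof}
Expand a $(0,*)$-form $\gamma$ with values in $\pi^*G$ in Fourier modes along the fibres. The $j$-th mode is $s^j(\gamma_0(t)+\bar\partial t\wedge\gamma_1(t))$ with $\gamma_i(t)\in\Omega^{0,*}(\Sigma,G\otimes N^{-j})$. The operator $\bar\partial_{\pi^*h}$ sends it to
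\[
s^j\big(\bar\partial_h\gamma_0+\bar\partial t\wedge(\dot\gamma_0-\bar\partial_h\gamma_1)\big).
\]
So each mode, with its $L^2$ inner product, is the tensor product of a Dolbeault complex of $\Sigma$ and a mode of the Dolbeault complex of the fibre. Hence $\sqrt2(\bar\partial+\bar\partial^*)$ is the sum of a vertical operator $D^v$ and a horizontal operator $D^\Sigma$ which anticommute and are formally self-adjoint. It follows that
\[
\|(D^v+D^\Sigma)\gamma\|^2=\|D^v\gamma\|^2+\|D^\Sigma\gamma\|^2 .
\]

On the end of a fibre, with coordinate $z=e^{t+i\vartheta}$, the $\bar\partial$-operator in a unitary frame is a multiple of $\partial_t+i\partial_\vartheta-\lambda$, where $\lambda=\pm1/2$ is the rate. As $\lambda\notin\Z$, the operator $D^v$ on a fibre is Fredholm. Its kernel consists of the entire functions $y$ with $e^{\lambda t}y$ in $L^2$ on the end, and the conjugates of the holomorphic forms $y\,dz$ with $e^{(1-\lambda)t}y$ in $L^2$ on the end. For $\mathcal E'$ the kernel is zero, which proves the estimate on $S'^\pm$.

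For $\mathcal E$ the kernel consists of the constants. Let $\Pi$ be the fibrewise orthogonal projection onto it, so that $\|\gamma-\Pi\gamma\|\le C\|D^v\gamma\|$. If $\gamma$ has even degree, then $\Pi\gamma=\pi^*\gamma_0$ with $\gamma_0\in\Omega^0(\Sigma,E)$. Lemma \ref{lem:nosec} gives $\|\gamma_0\|\le C\|\bar\partial_h\gamma_0\|$. The constant is uniform because $h$ ranges over a compact torus modulo gauge. Since $\Pi$ commutes with $D^\Sigma$, we get $\|\Pi\gamma\|\le C\|D^\Sigma\gamma\|$.
\end{proof}

\begin{lemma}\label{lem:linear}
There are $\epsilon,\ell,C_0>0$ with the following property. If $R\ge\ell$ and $a$ is a Real $1$-form on $N(R)$ with $|da|\le\epsilon$, then $\|\Psi\|\le C_0\|\mathbf D_a\Psi\|$ for all $\Psi$ compactly supported in the interior of $N(R)$.
\end{lemma}
\begin{proof}
Let $W$ be $N(\ell)$ or a segment of length $\ell$ of $[0,R]\times Y$. Since $n\ne0$, we have $H^1(W;\R)=\pi^*H^1(\Sigma;\R)$. By Hodge theory with Neumann boundary conditions, a Real gauge transformation puts $a|_W$ in the form
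\begin{equation}\label{eq:gauge}
\pi^*h+a',\qquad\|a'\|_{L^p_1}\le C_{\ell,p}\|da\|_{L^p}\quad(2\le p<\infty),
\end{equation}
where $h$ is Real, harmonic and lies in a fixed bounded set. Taking $p>4$ gives $|a'|\le C_\ell\epsilon$. If $C_1C_\ell\epsilon\le1/2$, Lemma \ref{lem:flat} gives $\|\Psi\|\le2C_1\|\mathbf D_a\Psi\|$ for $\Psi$ supported in $W$.

Choose functions $\chi_j(t)$ with $\sum\chi_j^2=1$ and $\sum|d\chi_j|^2\le C\ell^{-2}$, such that each $\chi_j\Psi$ is supported in some such $W$. Summing over $j$,
\[
\|\Psi\|^2\le8C_1^2\big(\|\mathbf D_a\Psi\|^2+C\ell^{-2}\|\Psi\|^2\big).
\]
Choose $\ell$ large enough to absorb the last term, and then choose $\epsilon$.
\end{proof}

We fix $\epsilon$ and $C_0$ from now on. The next result is the main non-linear input.

\begin{proposition}\label{prop:van}
Let $(a,\psi)$ be a smooth Real solution of \eqref{eq:sw}, for $\s$ or $\s'$, with $\psi$ bounded. Suppose that either
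\begin{itemize}
\item[(i)] it is defined on $N$, or
\item[(ii)] it is defined on the cylinder $\R\times Y$, the norms $\|da\|_{[t,t+1]\times Y}$ are bounded, and $\psi$ is square integrable on $\{t\le0\}$.
\end{itemize}
Then $\psi=0$.
\end{proposition}
\begin{proof}
In case (ii), the formulas valid on the end of $N$ are used for all $t$, and $\varphi=e^t$. Write $\psi=(\alpha,\beta)$ with $\alpha$ of type $(0,0)$ and $\beta$ of type $(0,2)$. The equations are
\[
\bar\partial_a\alpha+\bar\partial_a^*\beta=0,\qquad(da)^{0,2}=\tfrac12\bar\alpha\beta,\qquad i\,da\wedge\omega=\tfrac12(|\beta|^2-|\alpha|^2)\,vol .
\]
The first two give $\frac12|\alpha|^2\beta+\bar\partial_a\bar\partial_a^*\beta=0$. Pairing with $\chi^2\beta$, for $\chi$ compactly supported, yields
\[
\int\chi^2\big(|\alpha|^2|\beta|^2+|\bar\partial_a^*\beta|^2\big)\le4\int|d\chi|^2|\beta|^2 .
\]
The ends are cylindrical, so we can let $\chi\to1$ with $\|d\chi\|\to0$. Hence $\bar\partial_a$ is integrable, $\alpha$ and $\bar\beta$ are holomorphic, and one of them vanishes identically.

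Suppose that the other, $\gamma$, does not. It is a section of one of the bundles in \eqref{eq:rates}, of rate $\lambda$ say. Put $a_1=a$ if $\gamma=\alpha$, and $a_1=-a$ if $\gamma=\bar\beta$. In both cases
\[
(\bar\partial+a_1^{0,1})\gamma=0,\qquad i\,da_1\wedge\omega=-\tfrac12|\gamma|^2vol .
\]
Let $p(t)=\int_{Y_t}ia_1\wedge d\eta=\int_{Y_t}i\,da_1\wedge\eta$. By \eqref{eq:kahler} and Stokes' theorem,
\begin{equation}\label{eq:p}
\varphi(R)p(R)=-\frac12\int_{t\le R}\varphi|\gamma|^2\,vol\le0 .
\end{equation}
In case (ii) there is no term at $-\infty$, because $p$ is bounded along a sequence $t\to-\infty$. In that case \eqref{eq:p} also gives $\int_{-\infty}^0|p|\le\frac12\|\gamma\|^2_{t\le0}<\infty$.

For $t>0$ in case (i), and for all $t$ in case (ii), define
\[
H(t)=\int_{Y_t}\log|\gamma|\;\eta\wedge d\eta+\int_0^tp .
\]
Then $H=\int_\Sigma H_y\,\omega_\Sigma$, where
\[
H_y(t)=\oint_{S_{y,t}}\log|\gamma|\,d\vartheta+\int_0^t\Big(\oint_{S_{y,t'}}ia_1\Big)dt'
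\]
and $S_{y,t}$ is the circle of $Y_t$ over $y\in\Sigma$. For almost every $y$, the restriction of $\gamma$ to the fibre over $y$ is a function with isolated zeros of positive multiplicity. So its winding number $\nu_y(t)$ around $S_{y,t}$ is non-decreasing in $t$. Away from the zeros, the real part of the Cauchy--Riemann equation reads
\[
\partial_t\log|\gamma|+ia_1(\partial_\vartheta)=\partial_\vartheta\arg\gamma+\lambda .
\]
This gives Jensen's formula $H_y'=2\pi(\nu_y+\lambda)$, so $H_y$ is convex. Since $\log|\gamma|$ is locally integrable, $H$ is finite and convex. It is bounded above for $t>0$, because $\gamma$ is bounded and $p\le0$. Therefore {\em $H$ is non-increasing}.

In case (i), $\nu_y$ counts zeros in a disc, so $\nu_y\ge0$. If $\lambda=-1/2$, then $\gamma|_\Sigma$ is a holomorphic section of $E$ for a Real holomorphic structure. It vanishes by Lemma \ref{lem:nosec}, so $\nu_y\ge1$. Thus $\nu_y+\lambda\ge1/2$ for each of the four bundles in \eqref{eq:rates}. Then $H$ is strictly increasing, a contradiction.

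In case (ii), $\int_{Y_t}|\gamma|^2\to0$ along a sequence $t\to-\infty$. The logarithm is concave and $p$ is integrable on $(-\infty,0]$, so $H\to-\infty$ along this sequence. This is impossible for a non-increasing function.
\end{proof}

To transfer this to $X_T$ we need local control of $da$. Let $\tau:X_T\to[0,T]$ equal $0$ on $N(0)$, $t$ on the neck and $T$ on $X_0$.

\begin{lemma}\label{lem:curv}
There is $\delta>0$ such that for every $1$-form $a$ on $X_T$ and every $y\in X_T$, with unit ball $B_y$,
\begin{gather*}
\|da\|^2_{B_y}\le C\int_{X_T}e^{-\delta|\tau-\tau(y)|}|d^+a|^2,\\
|da|(y)\le C\big(\|d^+a\|_{C^1(B_y)}+\|da\|_{B_y}\big).
\end{gather*}
\end{lemma}
\begin{proof}
We may take $a$ real valued. A $1$-form $c$ on $Y$ satisfies $|\int_Yc\wedge dc|\le C_Y\|dc\|^2$, as one sees on replacing $c$ by its coexact part. Put $w=e^{-\delta|\tau-\tau(y)|}$. Integration by parts gives
\[
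\Big|\int w\,da\wedge da\Big|=\Big|\int_0^Tw'(t)\Big(\int_{Y_t}a\wedge da\Big)dt\Big|\le\delta C_Y\int w|da|^2 .
\]
Now $|da|^2vol=2|d^+a|^2vol-da\wedge da$. Taking $\delta=1/(2C_Y)$ gives $\int w|da|^2\le4\int w|d^+a|^2$, and the first inequality follows. The second is the interior elliptic estimate for $(d+d^*)da=2d^*d^+a$.
\end{proof}

We will use the standard local compactness theorem in the following form. Consider Real solutions of \eqref{eq:sw} on an exhaustion of $N$ or of $\R\times Y$, with $\psi$ uniformly bounded and $da$ bounded in $L^2$ on each compact set. Then after Real gauge transformations a subsequence converges smoothly on compact sets. This follows from \eqref{eq:gauge} with $p=2$, the pointwise bound on $d^+a$ and elliptic bootstrapping.

Let $\mathcal U_T$ be the set of Real $1$-forms on $X_T$ with $\sup_{N(T/2)}|da|<\epsilon$, and let $\overline{\mathcal U}_T$ be defined by the weak inequality. The set $\mathcal U_T$ is open, convex and gauge invariant, and it contains the closed Real forms.

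\begin{lemma}\label{lem:prop}
Let $T_i\to\infty$ and let $a_i$ be smooth Real $1$-forms on $X_{T_i}$. Suppose that $d^+a_i\to0$ in $C^1(N(R))$ for every $R$, and that there are Real spinors $\Phi_i$ such that $(a_i,\Phi_i)$ solves \eqref{eq:sw} outside $N(0)$. Then $a_i\in\mathcal U_{T_i}$ for all large $i$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:bound}, $|\Phi_i|\le C$ outside $N(1)$. So $d^+a_i$ is uniformly bounded on $X_{T_i}$. By Lemma \ref{lem:curv}, $da_i$ is uniformly bounded in $L^2$ on unit balls and tends to zero uniformly on each $N(R)$.

Suppose the conclusion fails along a subsequence. Let $R_i\le T_i/2$ be least with $\sup_{N(R_i)}|da_i|=\epsilon$. Then $R_i\to\infty$, and $|da_i|=\epsilon$ at some point of $Y_{R_i}$. Let $\chi_i(t)$ be supported in $(1,R_i)$ and equal to $1$ on $[2,R_i-1]$, with $|d\chi_i|\le2$. Lemma \ref{lem:linear} gives
\[
\|\chi_i\Phi_i\|\le C_0\|d\chi_i\cdot\Phi_i\|\le C .
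\]
Translate by $-R_i$ and pass to a limit on $\R\times Y$. The limit satisfies (ii) of Proposition \ref{prop:van}, so its spinor is zero. Hence $d^+a_i\to0$ in $C^1$ on $\{|t-R_i|\le R\}$ for every $R$. Lemma \ref{lem:curv} now gives $\sup_{Y_{R_i}}|da_i|\to0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:U}
For large $T$, every Real solution $(a,\psi)$ of \eqref{eq:sw} on $X_T$, for $\s$ or $\s'$, has $a\in\mathcal U_T$.
\end{corollary}
\begin{proof}
Take a sequence of solutions with $T_i\to\infty$. By Lemmas \ref{lem:bound} and \ref{lem:curv} a subsequence converges on $N$ modulo gauge. The limiting spinor is zero by Proposition \ref{prop:van}(i), so Lemma \ref{lem:prop} applies to this subsequence.
\end{proof}

\section{The adjunction relation}\label{sec:rel}

We keep the assumptions and notation of Section \ref{sec:near} until the last step of the proof of Theorem \ref{thm:C}. Let $f,f'$ be the monopole maps of $\s,\s'$ on $X_T$, and let $\bar s:S\to S'$ be the adjoint of $s$. Put $m=1/(6C_0)$. For $\theta\in[0,\pi/2]$ and a Real section $\Psi=(\psi,\psi',\xi)$ of $\mathbf S$, set
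\[
\Phi=\cos\theta\,\psi-\sin\theta\,s\psi',\qquad\zeta=\sin\theta\,\bar s\psi+\cos\theta\,\psi' .
\]
Outside $N(0)$ we have $|\Psi|^2=|\Phi|^2+|\zeta|^2+|\xi|^2$. For Real $a$ with $d^*a=0$ define
\begin{align*}
P_{\theta,a}\Psi&=\big(D_a\psi+m\sin\theta\,s\xi,\;\;D'_a\psi'+m\cos\theta\,\xi,\;\;D'^*_a\xi-m\zeta\big),\\
F_\theta(a,\Psi)&=\big(d^+a-q(\Phi)-\sin^2\theta\,(1-|s|^2)\,q(\psi'),\;\;P_{\theta,a}\Psi\big).
\end{align*}
Then $F_\theta$ is a homotopy of maps over $J$ of the kind considered in Section \ref{sec:bf}. After reordering the components, its ends are
\begin{equation}\label{eq:ends}
F_0=\big(f(a,\psi),\,M_a(\psi',\xi)\big),\qquad F_{\pi/2}=\big(f'(a,\psi'),\,L_a(\psi,\xi)\big),
\end{equation}
where
\begin{align*}
M_a(\psi',\xi)&=(D'_a\psi'+m\xi,\;D'^*_a\xi-m\psi'),\\
L_a(\psi,\xi)&=(D_a\psi+ms\xi,\;D'^*_a\xi-m\bar s\psi).
\end{align*}
The cross terms in $\|M_a(\psi',\xi)\|^2$ cancel, so $M_a$ is injective. It has index zero, so it is invertible for every $a$.

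Let $B=[T/4,T/2]\times Y$. Fix a cutoff function $\chi(t)$ equal to $1$ on $N(T/4)$ and supported in the interior of $N(T/2)$, with $|d\chi|\le8/T$.

\begin{lemma}\label{lem:est}
Let $T$ be large, $a\in\overline{\mathcal U}_T$ and $P_{\theta,a}\Psi=(\gamma,0,0)$. Then
\begin{gather}
\|\zeta\|+\|\xi\|_{X_T\setminus N(0)}\le C\big(\|\Psi\|_{N(0)}+\|\gamma\|\big),\label{eq:a}\\
\|\chi\Psi\|\le C_0\big(m\|\chi\Psi\|+\|\gamma\|+8T^{-1}\|\Psi\|_B\big).\label{eq:b}
\end{gather}
If $\gamma=0$, then
\begin{equation}\label{eq:c}
\|\chi\Psi\|\le CT^{-1}\|\Phi\|_B .
\end{equation}
\end{lemma}
\begin{proof}
The difference $\Gamma=D'_a\bar s-\bar sD_a$ is a bundle map supported in $N(0)$, independent of $a$ and $T$. The first two equations give
\[
D'_a\zeta=\sin\theta\,(\Gamma\psi+\bar s\gamma)-m(\sin^2\theta\,|s|^2+\cos^2\theta)\,\xi .
\]
Pair this with $\xi$ and use $D'^*_a\xi=m\zeta$ to obtain
\[
m\big(\|\zeta\|^2+\|\sin\theta\,s\xi\|^2+\|\cos\theta\,\xi\|^2\big)=\sin\theta\,\langle\Gamma\psi,\xi\rangle+\langle\gamma,\sin\theta\,s\xi\rangle .
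\]
This implies \eqref{eq:a}. Next, $|\mathbf D_a\Psi|\le m|\Psi|+|\gamma|$ pointwise, so \eqref{eq:b} is Lemma \ref{lem:linear} applied to $\chi\Psi$. If $\gamma=0$, the two estimates give
\[
\|\chi\Psi\|\le CT^{-1}\|\Psi\|_B\le CT^{-1}\big(\|\Phi\|_B+\|\Psi\|_{N(0)}\big).
\]
For large $T$ the last term is absorbed by the left hand side.
\end{proof}

\begin{lemma}\label{lem:compact}
For large $T$, the set
\[
\mathcal Z=\{(\theta,a,\Psi)\;|\;F_\theta(a,\Psi)=0,\ a\in\overline{\mathcal U}_T\}/\mathcal H
\]
is compact, and $a\in\mathcal U_T$ at each of its points.
\end{lemma}
\begin{proof}
Points of $\mathcal Z$ are smooth by elliptic regularity. Outside $N(0)$ we have $|s|=1$ and the terms in $\xi$ cancel from $D_a\Phi$. So $(a,\Phi)$ solves \eqref{eq:sw} there, and Lemma \ref{lem:bound} gives $|\Phi|\le C$ outside $N(1)$. By \eqref{eq:c},
\[
\|\Psi\|_{N(T/4)}\le CT^{-1/2}.
\]
On balls of a fixed small radius in $N(T/4)$, the bound $|da|\le\epsilon$ provides a gauge in which $a$ is bounded in $L^8_1$. In this gauge, interior estimates for the linear equation $P_{\theta,a}\Psi=0$ bound $\Psi$ in $L^8_2$, hence in $C^1$, by $CT^{-1/2}$. Since $d^+a$ is quadratic in $\Psi$,
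\[
\|d^+a\|_{C^1(N(T/4-1))}\le C/T .
\]
So Lemma \ref{lem:prop} applies to any sequence of such points with $T\to\infty$. This proves the second assertion.

Now fix $T$. We have shown that $d^+a$ is uniformly bounded on all of $X_T$. Thus $a$ is bounded in $L^8_1$ modulo $\mathcal H$. By \eqref{eq:a} and the bounds above, $\Psi$ is bounded in $L^2(X_T)$. Elliptic bootstrapping bounds $(a,\Psi)$ in every Sobolev norm. As $\mathcal Z$ is closed, it is compact.
\end{proof}

\begin{lemma}\label{lem:coker}
For large $T$, the operator $L_a$ is injective for all $a\in\mathcal U_T$. For harmonic $h$, the cokernels of the $L_h$ form a bundle on $J$ isomorphic to $V$.
\end{lemma}
\begin{proof}
We apply Lemma \ref{lem:est} with $\theta=\pi/2$ and $\Psi=(\psi,0,\xi)$, so that $\Phi=0$. If $L_a(\psi,\xi)=0$, then $\chi\Psi=0$ by \eqref{eq:c}, and then $\Psi=0$ by \eqref{eq:a}. So $L_a$ is injective. By \eqref{eq:index} its cokernel has dimension $r$.

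Represent an element of $V_h$ by a harmonic $E$-valued $(0,1)$-form on $\Sigma$. Extend it to a section $\beta$ of $S^-$ over $N(T)$ by pullback, in the gauge which is trivial on $\Sigma$ and in which $h=\pi^*(h|_\Sigma)$. This construction is gauge equivariant. The proof of Lemma \ref{lem:flat} shows that $D_h^*\beta=0$. Since $|\beta|$ decays like $e^{-t/2}$, we have $\|\beta\|^2\le2\|\chi\beta\|^2$ for large $T$. By the dimension count, it suffices to show that $L_h(\psi,\xi)=(\chi\beta,0)$ forces $\beta=0$.

Pairing the first component of this equation with $\chi\beta$ gives
\[
\tfrac12\|\beta\|^2\le\langle\psi,D_h^*(\chi\beta)\rangle+m\langle s\chi\xi,\beta\rangle\le\big(8T^{-1}\|\Psi\|_B+m\|\chi\Psi\|\big)\|\beta\| .
\]
Insert this in \eqref{eq:b}, with $\gamma=\chi\beta$. Since $3mC_0=1/2$, we obtain
\[
\|\chi\Psi\|+\|\beta\|\le CT^{-1}\|\Psi\|_B .
\]
By \eqref{eq:a}, $\|\Psi\|_B\le C(\|\chi\Psi\|+\|\beta\|)$. So $\beta=0$ when $T$ is large.
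\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We have $r\ge0$ by Lemma \ref{lem:nosec}. Suppose first that $[\Sigma]^2<0$ and fix a large $T$. By Lemma \ref{lem:compact}, $\mathcal Z$ is compact and open in the zero set of the homotopy. Writing $Z_\theta$ for its slices, we get
\[
[F_0,Z_0]=[F_{\pi/2},Z_{\pi/2}].
\]
By \eqref{eq:ends}, Corollary \ref{cor:U} and the injectivity of $M_a$ and $L_a$, the sets $Z_0$ and $Z_{\pi/2}$ are the entire zero sets of $f$ and $f'$.

Let $h$ be the harmonic part of $a$. Deform $M_a$ and $L_a$ to $M_h$ and $L_h$ along the line segment from $a$ to $h$, leaving $f$ and $f'$ alone. If $a\in\mathcal U_T$, the segment lies in $\mathcal U_T$. So the operators remain injective and the zeros with $a\in\mathcal U_T$ do not change. The resulting maps are the products $f\times M$ and $f'\times L$ over $J$. The family $M$ is invertible, so the first has class $BF_R(X,\s)$. The family $L$ is injective with cokernel $V$, so its finite dimensional approximations are suspensions of $\iota_V$. Thus the second has class $BF_R(X,\s')\wedge\iota_V$.

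Now let $[\Sigma]^2\ge0$. Using the complex structure of the normal bundle, blow up pairs of points of $\Sigma$ exchanged by $\sigma$ until the proper transform $\widehat\Sigma$ has negative square. Let $\widehat\s$ agree with $\s$ away from the exceptional curves, and near $\widehat\Sigma$ and these curves let it be the canonical structure twisted by the pullback of $E$. Then $\widehat\Sigma\cong\Sigma$, and $E$, $k$, $J$ and $V$ are unchanged. If $\varepsilon$ is the sum of the exceptional classes, then
\[
c(\widehat\s)=c(\s)-\varepsilon,\qquad c(\widehat\s-\widehat\Sigma)=c(\s-\Sigma)+\varepsilon .
\]
By (F4), $\widehat\s$ and $\widehat\s-\widehat\Sigma$ have the same invariants as $\s$ and $\s-\Sigma$. So the relation for $\Sigma$ follows from the relation for $\widehat\Sigma$.
\end{proof}

\section{The adjunction inequalities}\label{sec:adj}

We first extract the numerical content of Theorem \ref{thm:C}. Call $\s$ {\em basic} if $SW_R(X,\s)\ne0$ or if $BF_R(X,\s)$ is non-zero as a non-equivariant class. By (F3), the second condition holds when the integer invariant is defined and non-zero.

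\begin{proposition}\label{prop:num}
Suppose that $e<k$.
\begin{itemize}
\item[(1)] $SW_{R,j}(X,\s)=\sum_{i=0}^rw_i(V)\,SW_{R,j+r-i}(X,\s-\Sigma)$ for all $j\ge0$.
\item[(2)] If $\s$ is basic, then so is $\s-\Sigma$.
\item[(3)] If $r>\rho$ and $\deg_R(X,\s)$ is defined, then $\deg_R(X,\s)=0$.
\end{itemize}
\end{proposition}
\begin{proof}
(1) Let $\mathcal M'$ be the manifold in (F1) for $\s-\Sigma$, and let $\Lambda$ be the real line bundle with $w_1(\Lambda)=x$. By Theorem \ref{thm:C}, we may take $\mathcal M$ to be the zero set of a generic section of $V\otimes\Lambda$ over $\mathcal M'$. This is Poincar\'e dual to $\sum_iw_i(V)x^{r-i}$.

(2) This follows from (1) and Theorem \ref{thm:C}.

(3) The group of components of the Real gauge group of $\Sigma$ splits as $\{\pm1\}\times H^1(\Sigma;\Z)^{-\sigma}$, and the subgroup $2\mathcal H\subset\mathcal H$ restricts into the second factor. Let $\widetilde J\to J$ be the finite cover defined by $2\mathcal H$. Over $\widetilde J$, the bundle $V$ is pulled back from the Real Jacobian of $\Sigma$ by a map whose image is a torus of dimension $\rho$. Since $r>\rho$, it has a nowhere vanishing section. So $\iota_V$, and hence $BF_R(X,\s)$, is non-equivariantly null-homotopic over $\widetilde J$. The map $H^*(J;\Z)\to H^*(\widetilde J;\Z)$ is injective, so $\deg_R(X,\s)=0$.
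\end{proof}

The following result contains Theorem \ref{thm:A}.

\begin{theorem}
If $\s$ is basic, $[\Sigma]^2\ge0$ and $[\Sigma]$ is non-torsion, then
\[
2g-2\ge|\cS|+[\Sigma]^2+2k_0 .
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lem:sides} we may orient $\Sigma$ so that $\cS\le0$. By \eqref{eq:e} the claim is then that $e\ge k_0$. Suppose that $e<k_0$. For $j\ge0$, the line bundle attached to $\s-j\Sigma$ has degree $e-j[\Sigma]^2<k_0$, and it has at least $k_0$ twisted circles by Lemma \ref{lem:sides}. So Proposition \ref{prop:num}(2) shows inductively that every $\s-j\Sigma$ is basic. Moreover $d(\s-j\Sigma)\ge d(\s)$, by \eqref{eq:index} and Lemma \ref{lem:nosec}.

Fix an invariant metric. For a basic structure, the usual unperturbed Seiberg--Witten equations have a solution. The Weitzenb\"ock formula then bounds the self-dual part of the harmonic representative of its Chern class, independently of the structure. The lower bound on $d(\s-j\Sigma)$ bounds the anti-self-dual part as well. Hence the classes $c(\s)-2j[\Sigma]$ are bounded in $H^2(X;\R)$. This is impossible because $[\Sigma]$ is non-torsion.
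\end{proof}

By (F3), the next result contains Theorem \ref{thm:B}.

\begin{theorem}\label{thm:B2}
Let $\Sigma$ be any Real surface. If $\deg_R(X,\s)$ is defined and non-zero, then
\[
[\Sigma]^2-\cS\le\max\{2g-2-2k,\;2\rho\}.
\]
If $b_1(X)^{-\sigma}=0$ and $SW_R(X,\s)\ne0$, the same holds with $2^{v+1}-2$ in place of $2\rho$.
\end{theorem}
\begin{proof}
If $e\ge k$, the left hand side is at most $2g-2-2k$ by \eqref{eq:e}. So assume that $e<k$. The left hand side equals $2r$, and the first statement follows from Proposition \ref{prop:num}(3).

In the second case, Proposition \ref{prop:num}(1) gives $SW_R(X,\s-\Sigma)=SW_R(X,\s)\ne0$. For $j=2^v$, the coefficient $\binom{b-1+2j}{j}$ is odd by Lucas' theorem. So (F2) gives $d(\s-\Sigma)-b<2^v$. Since $d(\s)\ge b$, equation \eqref{eq:index} gives $r\le2^v-1$.
\end{proof}

Baraglia asks which topological types of Real surface occur in a given class \cite[Remark 2.1]{bar}. We obtain a restriction on the fixed circles which does not mention twisting.

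\begin{corollary}
Suppose that $b_1(X)^{-\sigma}=0$, $\deg_R(X,\s)\neq0$ and $[\Sigma]^2>|\cS|$. Then at most $2g-2-[\Sigma]^2$ fixed circles of $\Sigma$ are one-sided in $X^\sigma$.
\end{corollary}
\begin{proof}
Both numbers $[\Sigma]^2\mp\cS$ are positive, so Theorem \ref{thm:B2} bounds them by $2g-2-2k(\pm\Sigma)$. Adding and using Lemma \ref{lem:sides} gives $2k_0+k_1\le2g-2-[\Sigma]^2$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The canonical Real spin$^c$-structure $\s_\omega$ of $M$ has $|\deg_R(M,\s_\omega)|=2$, and $b_+(M)^{-\sigma}=d(\s_\omega)=(b_+(M)+1)/2\ge2$ \cite[\S3]{jt}. By (F3), $\s=\s_\omega\#\s'$ has non-zero degree. The adjunction formula gives $[\Sigma]^2-\cS=2g-2>0$. If a Real surface of genus $g'$ represents $[\Sigma]$, then Theorem \ref{thm:B2} gives $2g-2\le\max\{2g'-2,0\}$. Hence $g'\ge g$. The connected sum can be formed away from $\Sigma$, so the value $g$ is attained.
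\end{proof}

For $M'$ one can take any equivariant connected sum of admissible pairs in the sense of \cite[\S6]{bar}. One such pair is $S^2\times S^2$ with the involution exchanging the factors.

\begin{example}\label{ex:neg}
Let $Q\subset\mathbb{CP}^3$ be a non-singular real quartic with real points, and let $H$ be the hyperplane class. For odd $j\ge1$, let $\Sigma_j$ be the intersection of $Q$ with a generic real hypersurface of degree $j$. It has genus $2j^2+1$ and square $4j^2$. Blow up $l>2j^2$ pairs of conjugate points of $\Sigma_j$ to obtain $M$, and put
\[
X=M\#(S^2\times S^2)=K3\,\#\,2l\,\overline{\mathbb{CP}^2}\,\#\,(S^2\times S^2).
\]
The class $\alpha$ of the proper transform has square $-2p$, where $p=l-2j^2>0$. By Theorem \ref{thm:D}, its Real minimal genus is exactly $2j^2+1$. With the same spin$^c$-structure, \eqref{eq:old2} gives only $g\ge2j^2$, and only for surfaces containing a fixed point.

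The class $\alpha$ is primitive. It is not characteristic, because $jH$ is not divisible by $2$ in the even lattice $H^2(Q;\Z)$. By Wall's theorems \cite{wall0,wall}, diffeomorphisms of $X$ act transitively on the primitive non-characteristic classes of a given square. So $\alpha$ is equivalent to the class of the graph of a degree $-p$ map $S^2\to S^2$. Its ordinary minimal genus is therefore $0$.
\end{example}

\begin{example}\label{ex:sharp}
Let $\Sigma$ be a Real surface and take a chart, disjoint from $\Sigma$, in which $\sigma=\mathrm{diag}(1,1,-1,-1)$. The unit sphere in $\R^3\times\{0\}$ is Real. Its fixed circle bounds a disc and has framing $0$, so it is twisted by Lemma \ref{lem:oval}. Join the sphere to $\Sigma$ by two disjoint tubes exchanged by $\sigma$. This raises each of $g$, $k$ and $k_0$ by one and preserves $[\Sigma]$.

The curve $\Sigma_j\subset Q$ has no twisted circles for the canonical spin$^c$-structure, since $E$ is trivial. Repeating the operation on it gives equality in Theorem \ref{thm:A} for every value of $k_0$. Starting instead from the proper transform in $M$ gives surfaces of negative square attaining equality in both parts of Theorem \ref{thm:B}, for every value of $k$.

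Conversely, Theorem \ref{thm:A} and Lemma \ref{lem:oval} show that a Real surface in $Q$ of class $jH$ and genus $2j^2+1+i$ has at most $i$ fixed circles which bound discs in $Q^\sigma$ with even framing. In particular, on every genus minimising Real surface all such circles have odd framing, as they do on a real algebraic curve.
\end{example}

\end{document}
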